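\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Ball}{\mathsf B}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title[Large quotients by a direct induction]{Large quotients of actions with a contracting element, by a direct induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Liu and Yang proved that the growth rate of a proper action with a contracting element is a limit of growth rates of proper quotients. We give a short proof that starts from the definition of a contracting element and quotes no other result. The main step is a Greendlinger lemma, proved by induction on the number of conjugates of relators. It replaces the projection complex, the quasi-tree of spaces, the hyperbolic cone-off and the theory of rotating families. The corresponding theorem for products follows, with no cocompactness assumption.
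\end{abstract}
\maketitle

\section{Introduction}

Let a group $G$ act by isometries on a geodesic metric space $(X,d)$ with basepoint $o$. Write $|g|=d(o,go)$ and $\Ball_G(t)=\{g\in G:|g|\le t\}$. We assume that the action is \emph{proper}, meaning that every $\Ball_G(t)$ is finite. When $X$ is a proper space this is the usual notion. The \emph{growth rate}
$$\delta_G=\limsup_{t\to\infty}\frac{\log\sharp\Ball_G(t)}{t}\in[0,\infty]$$
is the same for all basepoints. If $N\lhd G$, then $\bar G=G/N$ acts on $X/N$ with the metric $\bar d(Nx,Ny)=\inf_{a\in N}d(ax,y)$. By properness the infimum is attained. So the ball $\Ball_{\bar G}(t)$ based at $No$ is the image of $\Ball_G(t)$, and $\delta_{\bar G}\le\delta_G$. The quotient $\bar G$ is \emph{proper} if $N$ is infinite.

The action is \emph{growth tight}, in the terminology of Grigorchuk and de la Harpe \cite{GH}, if $\delta_{\bar G}<\delta_G$ for all proper quotients. Many actions with a contracting element have this property \cite{ACT,Y19}, and one may ask whether the loss of growth is bounded away from zero. Coulon \cite{Cou} answered this negatively for torsion-free hyperbolic groups, and Yang \cite{Y22} for relatively hyperbolic groups. The general answer is the main theorem of He, Liu and Yang \cite[Theorem 1.2]{HLY}, which we prove in the following form.

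\begin{thm}\label{main}
Let $G$ act properly on a geodesic metric space $X$ with a contracting element $h$. Then there is $k\ge1$ such that the proper quotients $\bar G_n=G/\ncl{h^{kn}}$ satisfy
$$\delta_{\bar G_n}\to\delta_G\qquad(n\to\infty).$$
\end{thm}

\begin{rmk}
In \cite{HLY} the space is proper and the group is non-elementary. Neither assumption is needed below, and $\delta_G=\infty$ is allowed.
\end{rmk}

As observed in \cite{HLY}, the theorem applies to mapping class groups acting on Teichm\"uller space and to CAT(0) groups with a rank-one element. We also recover the product theorem of \cite{HLY}, where the actions were assumed to be cocompact.

\begin{thm}\label{product}
For $1\le i\le m$, let $G_i$ act properly on a geodesic metric space $X_i$ with a contracting element. Let $G=\prod G_i$ act on $\prod X_i$ with the $L^p$-metric, where $1\le p\le\infty$. Then there are infinite normal subgroups $N_{i,n}\lhd G_i$ such that the quotients $\bar G_n=\prod_i G_i/N_{i,n}$ satisfy $\delta_{\bar G_n}\to\delta_G$.
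\end{thm}

We keep the plan of \cite{Y22,HLY}: find a large tree in the orbit and show that it embeds in the quotient. In \cite{HLY} the tree comes from an extension lemma and admissible paths. To embed it, the authors build the projection complex and quasi-tree of spaces of Bestvina, Bromberg and Fujiwara \cite{BBF}, cone off the latter, apply the rotating families of Dahmani, Guirardel and Osin \cite{DGO}, and carry the conclusion back to $X$. The recent theorem of Ding and Yang on word metrics of acylindrically hyperbolic groups \cite[Theorem 6.1]{DY}, whose setting we do not treat, also relies on rotating families.

Our argument stays in $X$ and uses only the translates of the axis of $h$. Section \ref{prelim} proves the standard facts about these axes. The proof then has three steps, given in Sections \ref{exact}, \ref{trees} and \ref{short}.
\begin{enumerate}
\item We enlarge the nearest-point projections to the axes so that Behrstock's inequality becomes an equality of sets. This idea, and essentially this statement, are due to Bestvina, Bromberg, Fujiwara and Sisto \cite[Theorem 4.1]{BBFS}. In place of their forcing sequences we use one lemma on connected unions of shadows.
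\item By ping-pong, we find a subset of the orbit that has almost full growth and uniformly bounded projections to all axes. This is a version of Yang's free semigroup construction \cite[Section 3]{Y19}.
\item We show that two distinct points in one orbit of $\ncl{h^{kn}}$ have a large projection to some axis. Thus the subset from step (2) embeds in the quotient.
\end{enumerate}

The statement in step (3) is modelled on the Greendlinger lemma of \cite{DGO} and on the shortening lemmas of Dahmani, Hagen and Sisto \cite{DHS} and of Clay and Mangahas \cite[Proposition 3.2]{CM}. Those rest on a structure theorem for the normal closure, obtained from windmills; see also \cite{CMM,BDDKPS}. We need no such theorem. We remove one conjugate of a relator at a time, in the spirit of Whitehead's peak reduction. This induction and the shadow lemma are the parts that we believe to be new. Section \ref{products} deduces Theorem \ref{product}.

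\section{Preliminaries}\label{prelim}

The facts in this section are well known; compare \cite{ACT,Y19}. We include proofs for completeness.

For subsets $A,B\subset X$, let $d(A,B)$ be the infimum of the distances between their points. For nonempty $S\subset Go$, let $\rho_S(x)$ be the set of points of $S$ nearest to $x$, and put $\rho_S(A)=\bigcup_{x\in A}\rho_S(x)$. By properness, $\rho_S(x)$ is nonempty, and the distance between two nonempty subsets of $Go$ is attained.

\subsection{The contracting property}

\begin{dfn}
The set $S$ is \emph{$C$-contracting}, where $C>0$, if $\diam\rho_S(\alpha)\le C$ for every geodesic $\alpha$ with $d(\alpha,S)\ge C$. An element $h$ is \emph{contracting} if $n\mapsto h^no$ is a quasi-isometric embedding of $\mathbb Z$ and $\langle h\rangle o$ is $C$-contracting for some $C$.
\end{dfn}

We say that $S$ \emph{satisfies $D(\kappa)$} if, for all $x,y\in X$, $p\in\rho_S(x)$ and $q\in\rho_S(y)$,
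\begin{equation}\label{D}
d(p,q)>\kappa\ \Longrightarrow\ d(x,y)\ge d(x,p)+d(p,q)+d(q,y)-\kappa .
\end{equation}
This property persists when $\kappa$ is increased. Taking $y=x$ shows that $\diam\rho_S(x)\le\kappa$. We also have
\begin{equation}\label{D'}
d(x,z)\ge d(x,p)+d(p,z)-\kappa\qquad\text{for all }z\in S.
\end{equation}
This follows from \eqref{D} if $d(p,z)>\kappa$, and from $d(x,z)\ge d(x,p)$ otherwise.

\begin{lemma}\label{basic}
Let $S,T\subset Go$ be nonempty.
\begin{enumerate}
\item If $S$ is $C$-contracting, then it satisfies $D(8C)$.
\item If $S$ satisfies $D(\kappa)$, and $T\supset S$ lies in the $c$-neighborhood of $S$, then $T$ satisfies $D(3\kappa+4c)$.
\item If $S$ and $T$ satisfy $D(\kappa)$ and $\diam\rho_S(T)>2\kappa$, then every point of $\rho_S(T)$ is within $2\kappa$ of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $d(p,q)>C$, then a geodesic $[x,y]$ comes within $C$ of $S$. Let $x'$ and $y'$ be its first and last points within $C$ of $S$. Either $x'=x$ or the contracting property applies to $[x,x']$, and in both cases $d(x',p)\le2C$. Likewise $d(y',q)\le 2C$. Substitute these bounds in $d(x,y)=d(x,x')+d(x',y')+d(y',y)$.

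(2) Let $p\in\rho_S(x)$ and $p'\in\rho_T(x)$, so that $d(x,p')\le d(x,p)$. Choose $z\in S$ within $c$ of $p'$. Then $d(x,z)\le d(x,p)+c$, so \eqref{D'} gives $d(p,z)\le\kappa+c$. Hence $d(p,p')\le\kappa+2c$. Substitute this, and the same bound for $y$, in \eqref{D}.

(3) Let $p\in\rho_S(x)$ with $x\in T$. There are $y\in T$ and $q\in\rho_S(y)$ with $d(p,q)>\kappa$. Apply \eqref{D} to $S$, and \eqref{D'} twice to $T$ and a point of $\rho_T(p)$:
$$d(x,y)+\kappa\ \ge\ d(x,p)+d(p,y)\ \ge\ d(x,y)+2d(p,T)-2\kappa.$$
Thus $d(p,T)\le 2\kappa$.
\end{proof}

\subsection{Axes}
Fix a contracting element $h$, and put
$$H=\langle h\rangle,\qquad E=\{g\in G: H\cap gHg^{-1}\ne1\},\qquad Y_0=Eo.$$
The set $E$ is a subgroup, since any two nontrivial subgroups of $H\cong\mathbb Z$ intersect nontrivially. The translates $gY_0$ are called \emph{axes}.

\begin{lemma}\label{axes}
The index $[E:H]$ is finite. There is $\kappa>0$ such that $Y_0$ satisfies $D(\kappa)$ and $\diam\rho_{Y_0}(gY_0)\le\kappa$ for all $g\notin E$. In particular, $E$ is the stabilizer of $Y_0$.
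\end{lemma}

\begin{proof}
The set $S=Ho$ satisfies some $D(\kappa_0)$. For $g\in E$, the set $\rho_S(gS)$ is invariant under the infinite group $H\cap gHg^{-1}$, so it is unbounded. By Lemma \ref{basic}(3), $HgH$ meets the finite set $\Ball_G(2\kappa_0)$. Hence $E$ is a finite union of double cosets $HgH$. Each of them consists of $[H:H\cap gHg^{-1}]<\infty$ left cosets of $H$. So $[E:H]<\infty$, and $Y_0$ satisfies some $D(\kappa_1)$ by Lemma \ref{basic}(2).

The diameter of $\rho_{Y_0}(gY_0)$ depends only on $EgE$. By Lemma \ref{basic}(3), it exceeds $2\kappa_1$ only for the finitely many double cosets that meet $\Ball_G(2\kappa_1)$. So it suffices to show that $g\in E$ whenever this diameter is infinite. In that case, Lemma \ref{basic}(3) gives infinitely many distinct $e_i\in E$, and elements $e_i'\in E$, with $e_i^{-1}ge_i'\in\Ball_G(2\kappa_1)$. After passing to a subsequence these products are all equal, so $e_1e_i^{-1}\in E\cap gEg^{-1}$. This group is therefore infinite, and its finite index subgroup $H\cap gHg^{-1}$ is nontrivial.
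\end{proof}

\section{Exact projections}\label{exact}

An \emph{object} is a point of $X$ or an axis. The letters $Y,Z,W$ always denote axes. For each axis $Y$ and object $A\ne Y$ we shall define a set $\pi_Y(A)\subset Y$, and we write
$$d_Y(A,B)=\diam\big(\pi_Y(A)\cup\pi_Y(B)\big).$$
Such a function is symmetric and satisfies the triangle inequality.

\begin{prop}\label{proj}
There are $\theta>0$ and sets $\pi_Y(A)$ with the following properties.
\begin{enumerate}
\item[\textbf{(P1)}] $\rho_Y(A)\subset\pi_Y(A)$, $\diam\pi_Y(A)\le\theta$, and $\pi_{gY}(gA)=g\pi_Y(A)$ for $g\in G$.
\item[\textbf{(P2)}] If $d_Y(A,B)>\theta$, then $d(A,B)\ge d(A,Y)+d_Y(A,B)+d(Y,B)-\theta$.
\item[\textbf{(P3)}] If $Y,Z,A$ are distinct and $d_Z(Y,A)>\theta$, then $\pi_Y(A)=\pi_Y(Z)$.
\end{enumerate}
\end{prop}

Put $d^\rho_Y(A,B)=\diam(\rho_Y(A)\cup\rho_Y(B))$ and $\eta=3\kappa$, with $\kappa$ as in Lemma \ref{axes}. Each $\rho_Y(A)$ has diameter at most $\kappa$. So any $p\in\rho_Y(A)$ and $q\in\rho_Y(B)$ satisfy $d(p,q)\ge d_Y^\rho(A,B)-2\kappa$, and \eqref{D} gives
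\begin{equation}\label{raw}
d^\rho_Y(A,B)>\eta\ \Longrightarrow\ d(A,B)\ge d(A,Y)+d^\rho_Y(A,B)+d(Y,B)-\eta.
\end{equation}
For distinct $Y,Z,A$, it follows that
\begin{equation}\label{order}
d(A,Z)\le d(A,Y)\ \Longrightarrow\ d^\rho_Y(A,Z)\le\eta.
\end{equation}
One of the distances $d(A,Y)$ and $d(A,Z)$ is at most the other, so we obtain Behrstock's inequality:
\begin{equation}\label{behr}
\min\{d^\rho_Y(A,Z),\,d^\rho_Z(A,Y)\}\le\eta.
\end{equation}

Fix $Y$. The \emph{$K$-shadow} of an axis $Z\neq Y$ is the set of objects
$$\Sh_K(Z)=\{Z\}\cup\{A\ne Y,Z:\ d^\rho_Z(Y,A)>K\}.$$
Call two axes other than $Y$ \emph{adjacent} if their $4\eta$-shadows intersect.

\begin{lemma}\label{shadow}
Let $\mathcal F$ be a finite set of axes other than $Y$ that is connected under adjacency, and let $Z\in\mathcal F$ minimize $d(Y,Z)$. Then $\Sh_{2\eta}(Z)$ contains the $4\eta$-shadow of every member of $\mathcal F$.
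\end{lemma}

\begin{proof}
We use induction on $\sharp\mathcal F$. The assertion is clear for the shadow of $Z$ itself. Let $U$ be the union of the $4\eta$-shadows over one component of $\mathcal F\setminus\{Z\}$. By induction, $U\subset\Sh_{2\eta}(W)$ for some $W$ in that component.

Since $d(Y,Z)\le d(Y,W)$, \eqref{order} gives $d^\rho_W(Y,Z)\le\eta$. Hence $Z\notin U$, and every $A\in U\setminus\{W\}$ satisfies $d^\rho_W(Z,A)>\eta$. By \eqref{behr}, $d^\rho_Z(W,A)\le\eta$ for all such $A$, and this also holds for $A=W$. Since $\mathcal F$ is connected, $U$ contains some $A_0\in\Sh_{4\eta}(Z)$. For every $A\in U$ we now have
$$d^\rho_Z(Y,A)\ge d^\rho_Z(Y,A_0)-d^\rho_Z(A_0,W)-d^\rho_Z(W,A)>2\eta.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{proj}]
On the objects other than $Y$, let $\sim_Y$ be the equivalence relation generated by lying in a common $4\eta$-shadow. Define
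$$\pi_Y(A)=\bigcup_{B\sim_YA}\rho_Y(B),\qquad\theta=8\eta.$$
These sets are equivariant and contain $\rho_Y(A)$. By Lemma \ref{shadow}, two distinct equivalent objects $B,B'$ lie in a common shadow $\Sh_{2\eta}(Z)$. Then \eqref{behr} gives $d^\rho_Y(B,B')\le d^\rho_Y(B,Z)+d^\rho_Y(Z,B')\le2\eta$. Hence $\diam\pi_Y(A)\le2\eta$, which proves (P1).

It follows that $d_Y\le d_Y^\rho+4\eta$ for every axis $Y$, so \eqref{raw} implies (P2). Finally, if $d_Z(Y,A)>8\eta$, then $A\in\Sh_{4\eta}(Z)$, and so $A\sim_YZ$. This is (P3).
\end{proof}

From now on we use only these projections. Note that (P2) implies
\begin{equation}\label{lip}
d_Y(A,B)\le\theta+\max\{0,\ d(A,B)-d(A,Y)\}\le\theta+d(A,B).
\end{equation}

\section{Large trees in the orbit}\label{trees}

Choose an element $a$ minimizing $|a|$ in each double coset $EgE\ne E$, and let $\mathcal A$ be the set of chosen elements. For $a\in\mathcal A$ we have $d(o,ao)=d(Y_0,aY_0)$. Therefore
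\begin{equation}\label{feet}
o\in\pi_{Y_0}(aY_0),\qquad ao\in\pi_{aY_0}(Y_0).
\end{equation}
For an integer $t\ge1$, put $\mathcal A_t=\{a\in\mathcal A:t-1<|a|\le t\}$.

\begin{lemma}\label{count}
If $0<\delta<\delta_G$, then the sequence $\exp(-\delta t)\,\sharp\mathcal A_t$ is unbounded.
\end{lemma}

\begin{proof}
Write $g\in\Ball_G(t)\setminus E$ as $eae'$, with $e,e'\in E$ and $a\in\mathcal A$. Then $|a|\le t$. By \eqref{feet}, $eo\in\pi_{Y_0}(gY_0)$, so \eqref{lip} gives $|e|\le d_{Y_0}(o,gY_0)\le t+\theta$. It follows that $|e'|\le3t+\theta$. Since $[E:H]<\infty$ and $n\mapsto h^no$ is a quasi-isometric embedding, $E\cap\Ball_G(t)$ has $O(t)$ elements. Hence
$$\sharp\Ball_G(t)\le O(t^2)\,\big(1+\sharp(\mathcal A\cap\Ball_G(t))\big).$$
If the sequence were bounded, this would give $\delta_G\le\delta$.
\end{proof}

\begin{prop}\label{tree}
If $0<\delta<\delta_G$, then there are $\Omega\subset Go$ and $M>0$ such that
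\begin{enumerate}
\item $d_Y(x,y)\le2M$ for all $x,y\in\Omega$ and all axes $Y$;
\item $\displaystyle\liminf_{T\to\infty}\frac1T\log\sharp\{x\in\Omega:d(o,x)\le T\}\ge\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $f\in E$ with $|f|>2\theta+1$. By Lemma \ref{count}, there is $t$ with $\sharp\mathcal A_t\ge\exp(\delta(t+|f|))$. Put $M=t+|f|+2\theta$ and
$$\Omega=\{x\in Go:\ o\in\pi_{Y_0}(x),\text{ and }d_Y(Y_0,x)\le M\text{ for all }Y\ne Y_0\}.$$
Assertion (1) follows from the triangle inequality when $Y\ne Y_0$, and from (P1) when $Y=Y_0$. Also $o\in\Omega$, by \eqref{lip}. We show that the sets $af\Omega$, for $a\in\mathcal A_t$, are pairwise disjoint subsets of $\Omega$.

\textbf{Step 1: inclusion.} Let $x\in\Omega$, $y=afx$ and $Z=aY_0=afY_0$. Since $ao\in\pi_Z(Y_0)$ and $afo\in\pi_Z(y)$, we have
\begin{equation}\label{big}
|f|\le d_Z(Y_0,y)\le|f|+2\theta\le M.
\end{equation}
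By (P3) and \eqref{feet}, $\pi_{Y_0}(y)=\pi_{Y_0}(Z)$ contains $o$. Now let $Y\ne Y_0,Z$. By \eqref{big}, one of $d_Z(Y,y)$ and $d_Z(Y,Y_0)$ exceeds $\theta$. In the first case, (P3) and \eqref{lip} give
$$d_Y(Y_0,y)=d_Y(Y_0,Z)\le t+\theta\le M.$$
In the second case, (P3) gives
$$d_Y(Y_0,y)=d_Y(Z,y)=d_{(af)^{-1}Y}(Y_0,x)\le M.$$
Thus $y\in\Omega$.

\textbf{Step 2: disjointness.} Suppose that $y\in af\Omega\cap a'f\Omega$ with $a\ne a'$ in $\mathcal A_t$. The axes $Z=aY_0$ and $Z'=a'Y_0$ are distinct, and their distances from $Y_0$ differ by less than $1$. By \eqref{lip}, both $d_Z(Y_0,Z')$ and $d_{Z'}(Y_0,Z)$ are at most $\theta+1$. So \eqref{big}, applied to $Z'$, gives $d_{Z'}(Z,y)\ge|f|-\theta-1>\theta$. Then (P3) yields
$$|f|\le d_Z(Y_0,y)=d_Z(Y_0,Z')\le\theta+1,$$
a contradiction.

Consequently, for each $j$, the points $a_1fa_2f\cdots a_jfo$ with $a_i\in\mathcal A_t$ are distinct points of $\Omega$. There are at least $\exp(\delta j(t+|f|))$ of them, all within $j(t+|f|)$ of $o$. This proves (2).
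\end{proof}

\section{Shortening and embedding the trees}\label{short}

\subsection{A Greendlinger lemma}
Let $L>6\theta$, and let $R$ be a normal subgroup of $E$ such that $|r|\ge L$ for all $r\in R\setminus\{1\}$. For $Y=gY_0$, the group $R_Y=gRg^{-1}$ depends only on $Y$ and preserves $Y$. We call the elements of the groups $R_Y$ \emph{rotations}. They generate the normal closure $N$ of $R$ in $G$.

A nontrivial $r\in R_Y$ moves every point of $Y$ by at least $L$, because $R$ is normal in $E$. Since $\pi_Y(rx)=r\pi_Y(x)$, we get
\begin{equation}\label{spin}
d_Y(x,rx)\ge L\qquad\text{for all }x\in X,\ r\in R_Y\setminus\{1\}.
\end{equation}

For $x,y\in X$, let $\ell(x,y)$ be the least number of rotations whose product sends $x$ to $y$. It is finite exactly when $Nx=Ny$. The set of rotations is invariant under inversion and conjugation, so $\ell$ is symmetric and $G$-invariant, and it satisfies the triangle inequality.

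\begin{dfn}
A \emph{shortening} of $(x,y)$ is a pair $(Y,r)$ with $r\in R_Y$ and $\ell(rx,y)<\ell(x,y)$. Its \emph{cost} is $d(rx,y)$. It is \emph{tight} if $d_Y(rx,y)\le2\theta$.
\end{dfn}

These notions are $G$-equivariant. They are also symmetric: if $(Y,r)$ is a shortening of $(x,y)$, then $(Y,r^{-1})$ is a shortening of $(y,x)$ with the same cost, and one is tight if and only if the other is. A shortening has $r\ne1$, so by \eqref{spin} a tight shortening satisfies
\begin{equation}\label{large}
d_Y(x,y)\ge L-2\theta.
\end{equation}

\begin{prop}\label{green}
If $x\ne y$ and $Nx=Ny$, then $(x,y)$ has a tight shortening. In particular, $d_Y(x,y)\ge L-2\theta$ for some axis $Y$.
\end{prop}

\begin{proof}
We use induction on $m=\ell(x,y)\ge1$. Shortenings of $(x,y)$ exist, and by properness there is one of least cost, say $(Z,s)$. Put $v=s^{-1}y$. Then $\ell(x,v)=m-1$, and the least cost is $d(x,v)$.

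If $d_Z(x,v)\le2\theta$, then $(Z,s)$ is tight and we are done. This covers the case $m=1$, where $x=v$. So assume that $d_Z(x,v)>2\theta$. By induction, $(x,v)$ has a tight shortening $(Y,r)$, and $\ell(rx,v)\le m-2$. We have $Y\ne Z$, for otherwise $sr$ is a rotation and
$$\ell(x,y)\le1+\ell(srx,sv)\le m-1.$$

By the triangle inequality, $d_Z(Y,v)>\theta$ or $d_Z(Y,x)>\theta$. The two cases are symmetric. Indeed, it is equivalent to prove the proposition for the pair $(s^{-1}y,s^{-1}x)$. For that pair, $(Z,s^{-1})$ is a shortening of least cost, the points $x$ and $v$ exchange roles, and $(Y,r^{-1})$ replaces $(Y,r)$. So we may assume that $d_Z(Y,v)>\theta$. Then (P3) and (P2) give
\begin{equation}\label{behind}
\pi_Y(v)=\pi_Y(Z),\qquad d(Y,v)\ge d(Y,Z)+d(Z,v).
\end{equation}
Since $\ell(rx,y)\le\ell(rx,v)+1\le m-1$, the pair $(Y,r)$ is also a shortening of $(x,y)$.

\textbf{Case 1: $d_Z(Y,y)>\theta$.} By (P3), $\pi_Y(y)=\pi_Y(Z)=\pi_Y(v)$. Hence $d_Y(rx,y)=d_Y(rx,v)\le2\theta$, and $(Y,r)$ is a tight shortening of $(x,y)$.

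\textbf{Case 2: $d_Z(Y,y)\le\theta$.} Choose $p\in Y$ and $q\in Z$ with $d(p,q)=d(Y,Z)$. Then $p\in\pi_Y(Z)=\pi_Y(v)$ and $q\in\pi_Z(Y)$. Passing through nearest points of $Y$ and $Z$, and using $rY=Y$ and $sZ=Z$, we find
\begin{align*}
d(rx,p)&\le d(rx,Y)+d_Y(rx,v)\le d(x,Y)+2\theta,\\
d(q,y)&\le d_Z(Y,y)+d(Z,y)\le\theta+d(Z,v).
\end{align*}
Therefore
$$d(rx,y)\le d(x,Y)+d(Y,Z)+d(Z,v)+3\theta.$$
On the other hand, $d_Y(x,v)\ge L-2\theta>\theta$ by \eqref{large}. So (P2) and \eqref{behind} give
$$d(x,v)\ge d(x,Y)+d(Y,Z)+d(Z,v)+L-3\theta.$$
As $L>6\theta$, we obtain $d(rx,y)<d(x,v)$. Thus $(Y,r)$ costs less than $(Z,s)$, and this case cannot occur.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Since $[E:H]<\infty$, some subgroup $\langle h^k\rangle$ with $k\ge1$ is normal in $E$. Its characteristic subgroups $R_n=\langle h^{kn}\rangle$ are then normal in $E$ as well. By properness,
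$$L_n=\min\{|r|:r\in R_n\setminus\{1\}\}\to\infty.$$
The normal closure $N_n$ of $R_n$ is infinite, so $\bar G_n=G/N_n$ is a proper quotient. Recall that $0\le\delta_{\bar G_n}\le\delta_G$. In particular, there is nothing to prove if $\delta_G=0$.

Let $0<\delta<\delta_G$, and take $\Omega$ and $M$ from Proposition \ref{tree}. For all large $n$ we have $L_n>6\theta$ and $L_n-2\theta>2M$. By Propositions \ref{green} and \ref{tree}(1), no two distinct points of $\Omega$ lie in the same $N_n$-orbit. So the $1$-Lipschitz map $X\to X/N_n$ is injective on $\Omega$, and Proposition \ref{tree}(2) gives
\begin{equation}\label{liminf}
\liminf_{T\to\infty}\frac{\log\sharp\Ball_{\bar G_n}(T)}{T}\ge\delta\qquad\text{for all large }n.
\end{equation}
Since $\delta<\delta_G$ was arbitrary, $\delta_{\bar G_n}\to\delta_G$. \qed

\section{Products of actions}\label{products}

As in \cite{HLY}, the passage to products rests on the H\"older duality computation of Cashen and Tao \cite{CT}. The lower limit in \eqref{liminf} removes the need for purely exponential growth.

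\begin{proof}[Proof of Theorem \ref{product}]
Let $1/p+1/q=1$ and $\Delta=\|(\delta_{G_1},\dots,\delta_{G_m})\|_q$. We first check that $\delta_G\le\Delta$, and for this we may assume $\Delta<\infty$. Given $\tau_i>\delta_{G_i}$, there is $C$ with $\sharp\Ball_{G_i}(t)\le C\exp(\tau_it)$ for all $i$ and all $t\ge0$. The ball $\Ball_G(t)$ is covered by at most $(t+2)^m$ sets $\prod\Ball_{G_i}(t_i)$, where the $t_i\ge0$ are integers and $\|(t_i)\|_p\le t+m$. By H\"older's inequality, each of these sets has at most $C^m\exp(\|\tau\|_q(t+m))$ elements. Hence $\delta_G\le\|\tau\|_q$, and so $\delta_G\le\Delta$.

Let $N_{i,n}\lhd G_i$ be the subgroups given by Theorem \ref{main}. Choose $0<\sigma_i<\delta_{G_i}$, or $\sigma_i=0$ if $\delta_{G_i}=0$. Choose $\lambda_i\ge0$ with $\|\lambda\|_p=1$ and $\sum\lambda_i\sigma_i=\|\sigma\|_q$. The ball $\Ball_{\bar G_n}(t)$ contains $\prod_i\Ball_{G_i/N_{i,n}}(\lambda_it)$, so \eqref{liminf} gives $\delta_{\bar G_n}\ge\|\sigma\|_q$ for all large $n$. Letting $\sigma_i\to\delta_{G_i}$, we obtain $\liminf_n\delta_{\bar G_n}\ge\Delta\ge\delta_G$. Since $\delta_{\bar G_n}\le\delta_G$, the theorem follows.
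\end{proof}

\end{document}
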